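# Biduality and low codegree for ample and spanned line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a space of sections spanning an ample line bundle on a complex projective manifold, and let $\mathcal D$ be the set of singular members of $|V|$. We give short proofs of the main results of Lanteri and Muñoz on $\mathcal D$: the biduality theorem, the impossibility of degree one, and the classification of curves and surfaces for which the degree is two or three. As a by-product, the singular locus of the general member of any component of $\mathcal D$ is shown to be a disjoint union of linear spaces.

## Introduction

Consider a complex projective manifold $X$ of dimension $n$, an ample line bundle $L$ on it, and a subspace $V\subseteq H^0(X,L)$ spanning $L$. The singular members of $|V|$ form the *discriminant locus* $\mathcal D$, whose degree is the *codegree* of $(X,L,V)$. If the morphism $\phi$ given by $V$ is an embedding, $\mathcal D$ is the dual variety of $\phi(X)$. In that case biduality is classical (see [T]) and the manifolds of codegree at most three were listed by Zak [Z]. In general $\phi$ is only finite, and $\mathcal D$ receives further contributions from the *jumping sets*, where the rank of $d\phi$ drops. These sets were studied by Lanteri, Palleschi and Sommese [LPS1], [LPS2].

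In [LM] Lanteri and Muñoz extended the biduality theorem to this setting, excluded codegree one, and classified curves and surfaces of codegree two and three. These are statements (1.3)–(1.4), (3.5), (4.4), (6.11) and (7.5) of that paper. We prove all of them at full strength, without using any result of [LM].

Biduality is obtained in Section 1 from a single chain of inequalities between dimensions, see (1.1) and (1.2). The proof in [LM] relies on a lemma of [LPS2] about general singular loci. The underlying principle, that the incidence variety maps onto a union of conormal varieties, is familiar from microlocal geometry. The closest statement is [MS, Thm. C], proved there through Whitney stratifications. For a finite map, generic smoothness is enough.

Codegree one is excluded in Section 2. The argument of [LM] passes through degeneracy loci of jet bundles, a reduction to irreducible $\mathcal D$, deformations of lines and a characterization of $\mathbb P^n$. Here we show instead that the singular locus of a suitable member is étale over an affine space, which contradicts the drop in rank of $d\phi$. The tool is the classical local non-splitting theorem (0.5). The use of covers of $\mathbb P^1$ with one branch point comes from [LM, (2.3), (2.7)].

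Sections 3–6 contain the classification and are independent of Section 2. For surfaces, a lemma on critical values in one variable, (4.1), shows that ramification over a line forces a very rigid geometry. It replaces the intersection computations of [LM, (5.3), (6.1)]. It also replaces the Milnor number estimates, the adjunction theory and the case analysis of rational surfaces in [LM, §6]. Two ideas are kept from [LM, §5]: hyperplanes containing a ruling give singular members, and the count of nodes in (6.3). I know of no proofs of the codegree theorems other than those in [LM].

The last section records the by-product on linearity of singular loci.

## 0. Background material

**(0.0)** We work over $\mathbb C$. Throughout, $X$ is an irreducible smooth projective variety of dimension $n\ge1$, $L$ is ample, and $V\subseteq H^0(X,L)$ spans $L$, with $\dim V=N+1$. The morphism $\phi:X\to\mathbb P^N$ is finite and its image $S$ is non-degenerate. We identify $|V|$ with $\mathbb P^{N\vee}$, write $D_a$ for the divisor corresponding to $a\in|V|$, and set
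$$\mathcal J_i=\{x\in X:\operatorname{rk}d\phi(x)\le n-i\},\qquad X_i=\mathcal J_i\setminus\mathcal J_{i+1}.$$
The discriminant $\mathcal D=\mathcal D(X,V)$ and the singular loci of divisors carry the reduced structure. The number $\operatorname{codeg}(X,V)$ is the sum of the degrees of the components of $\mathcal D$ of maximal dimension, and is $0$ if $\mathcal D=\emptyset$. For $n\geq2$ all members of $|V|$ are connected, so the reducible and the non-reduced ones are singular.

**(0.1)** Let $\mathcal Y\subset X\times|V|$ be the zero scheme of $(x,[s])\mapsto j_1(s)(x)$, with projections $p_1,p_2$. Thus $\mathcal D=p_2(\mathcal Y)$. Since $j_1$ is a section of a bundle of rank $n+1$, every component of $\mathcal Y$ has dimension at least $N-1$.

The fibre of $p_1$ over $x$ is the linear space $|V-2x|$ of hyperplanes through $\phi(x)$ containing $d\phi(T_xX)$. For $x\in X_i$ its dimension is $N-1-(n-i)$. Hence $p_1(\mathcal Y)=X$ if $N>n$, while $p_1(\mathcal Y)$ is the ramification divisor if $N=n$.

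**(0.2) Projective duality** (see [T], [FP]). For an irreducible $Z\subsetneq\mathbb P^N$, let $\operatorname{Con}(Z)\subset\mathbb P^N\times\mathbb P^{N\vee}$ be its conormal variety and $Z^\vee$ its dual.

(a) Up to exchanging factors, $\operatorname{Con}(Z)=\operatorname{Con}(Z^\vee)$, so $Z^{\vee\vee}=Z$. If $Z^\vee$ has codimension $k+1$ and $a$ is a smooth point of it, the fibre of $\operatorname{Con}(Z)$ over $a$ is a linear space $\Lambda_a\cong\mathbb P^k$. The projective tangent space $T_aZ^\vee$ consists of the hyperplanes containing $\Lambda_a$.

(b) If $k=0$, $\dim Z>0$ and $a$ is general, then $\Lambda_a$ is a general point of $Z$, and the hyperplane section has a non-degenerate quadratic singularity there.

(c) The dual of a curve other than a line is a non-linear hypersurface. A non-planar surface whose dual is not a hypersurface is a cone or the tangent developable of a curve. The dual of an irreducible quadric hypersurface is a smooth quadric in its linear span.

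**(0.3)** *A finite surjective morphism from an irreducible variety to $\mathbb P^m$, which is étale over the complement of a hyperplane, is an isomorphism.* Indeed, its degree is one because $\mathbb C^m$ is simply connected, and $\mathbb P^m$ is normal.

**(0.4) Connectedness in codimension one** [H]. *Divide the irreducible components of a pure-dimensional local complete intersection into two sets. If the two unions meet, then a component of the first set meets a component of the second in codimension one.*

**(0.5) Non-splitting** (Gabrielov [G], Lazzeri [La], Lê [Le]). *Let $f(t,z)$ be holomorphic near $0\in\mathbb C^k\times\mathbb C^m$, $m\ge1$, and let $f(0,\cdot)$ have an isolated critical point at $0$. If, for each small $t$, all critical points of $f(t,\cdot)$ near $0$ have the same critical value, then there is exactly one such point for each small $t$.*

**(0.6) Surfaces.** For $n=2$, a *scroll* is a $\mathbb P^1$-bundle over a smooth curve with $L$ of degree one on the fibres. We use three standard facts.

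(a) A smooth rational curve of self-intersection $0$ is a fibre of a morphism onto a smooth curve [BHPV, V.4.3].

(b) An irreducible cubic surface covered by lines, and not a cone, is the scroll $\mathbb F_1\subset\mathbb P^4$ or a finite birational projection of it to $\mathbb P^3$ [E].

(c) Let $e(X)$ be the topological Euler characteristic and $g$ the genus of a smooth member of $|V|$. Then $e(X)+4(g-1)$ vanishes for scrolls, and is positive for all other pairs except $(\mathbb P^2,\mathcal O(1))$ and $(\mathbb P^2,\mathcal O(2))$ [LPS1, Prop. A.1]. This is needed only in (6.3).

## 1. Components of the discriminant and biduality

**(1.1) Proposition.** *Let $\mathcal Y'$ be an irreducible component of $\mathcal Y$ and let $T=p_1(\mathcal Y')$. Then $\dim\mathcal Y'=N-1$, the variety $T$ is an $(n-i)$-dimensional component of $\overline{X}_i$ for some $i$, and*
$$(\phi\times\mathrm{id})(\mathcal Y')=\operatorname{Con}(\phi(T)).$$
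*Conversely, $\phi(T)^\vee\subseteq\mathcal D$ for every $(n-i)$-dimensional component $T$ of $\overline X_i$.*

*Proof.* Let $T\subseteq X$ be any irreducible subvariety whose general point $x$ lies in $X_i$. By finiteness and generic smoothness, $d\phi$ maps $T_xT$ isomorphically onto the tangent space of $\phi(T)$. So $\dim T\le n-i$, and in particular $\dim\overline X_i\le n-i$.

If $\dim T=n-i$, then $d\phi(T_xX)=d\phi(T_xT)$. Hence $|V-2x|$ is exactly the set of hyperplanes tangent to $\phi(T)$ at $\phi(x)$. This gives the last assertion.

For $T=p_1(\mathcal Y')$, (0.1) yields
$$N-1\le\dim\mathcal Y'\le\dim T+N-1-(n-i)\le N-1 .$$
Thus $\dim T=n-i$, and the fibre of $\mathcal Y'$ over the general $x\in T$ is the whole of $|V-2x|$. The remaining assertions follow. ∎

Every component of $\mathcal D$ is the image of a component of $\mathcal Y$. So (1.1) and (0.2a) give the following.

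**(1.2) Biduality Theorem.** *For every irreducible component $\mathcal D'$ of $\mathcal D$ there are an index $i$ and an $(n-i)$-dimensional component $T$ of $\overline X_i$ such that $\mathcal D'=\phi(T)^\vee$. Moreover $(\mathcal D')^\vee=\phi(T)\subseteq\phi(X)$.* ∎

**(1.3)** By (1.1), $\mathcal Y$ is a local complete intersection of pure dimension $N-1$. Also, $\mathcal J_n$ is finite, and the hyperplanes contained in $\mathcal D$ are exactly the duals of the points of $\phi(\mathcal J_n)$.

We call *pieces* of $\mathcal D$ the finitely many images under $p_2$ of the components of $\mathcal Y$. A piece may be contained in a larger one. Suppose that $p_2(\mathcal Y')=\Delta$ and that $a$ is a smooth point of $\Delta$. By (1.1) and (0.2a), $\phi$ maps the fibre of $\mathcal Y'$ over $a$ into the linear space $\Lambda_a$ determined by $T_a\Delta$.

## 2. Codegree one

**(2.1) Lemma.** *Let $\Delta$ be a piece of codimension $k+1$, let $a$ be a smooth point of $\Delta$, and let $y\in\operatorname{Sing}(D_a)$. Suppose that every component of $\mathcal Y$ through $(y,a)$ has image $\Delta$. Then $\phi$ maps the germ of $\operatorname{Sing}(D_a)$ at $y$ isomorphically onto the germ of $\Lambda_a\cong\mathbb P^k$ at $\phi(y)$.*

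*Proof.* Near $y$, the set $\operatorname{Sing}(D_a)$ has dimension at least $k$ and is mapped into $\Lambda_a$. In particular $k<n$. Let $s$ define $D_a$. Choose $s_0,\dots,s_k\in V$ restricting to homogeneous coordinates on $\Lambda_a$, with $s_0(y)\ne0$ and $s_j(y)=0$ for $j\geq1$. Put $f=s/s_0$ and $t_j=s_j/s_0$.

The irreducible set $\{y\}\times|V-2y|$ contains $(y,a)$. So the linear space $|V-2y|$ lies in $\Delta$, and hence in $T_a\Delta$. In other words, every section singular at $y$ vanishes on $\Lambda_a$. Therefore $dt_1,\dots,dt_k$ are independent at $y$, and we can complete $t=(t_1,\dots,t_k)$ to local coordinates $(t,z)$ centred at $y$.

Let $x$ be a point near $y$ at which $\partial f/\partial z=0$, and set
$$\lambda_j=\frac{\partial f}{\partial t_j}(x)\quad(1\le j\le k),\qquad \lambda_0=f(x)-\sum_{j=1}^k\lambda_jt_j(x).$$
The section $s'=s-\sum_{j=0}^k\lambda_js_j$ is singular at $x$, and it tends to $s$ as $x\to y$. By hypothesis, then, $[s']\in\Delta$. The linear space spanned by $s,s_0,\dots,s_k$ meets $T_a\Delta$ only at $a$, so $a$ is an isolated point of its intersection with $\Delta$. Hence all the $\lambda_j$ vanish.

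Thus, near $y$, we have $\operatorname{Sing}(D_a)=\{\partial f/\partial z=0\}$, and $f$ vanishes on this set. Its intersection with $\{t=0\}$ lies in the finite set $\phi^{-1}(\phi(y))$. By (0.5), $f(t,\cdot)$ has exactly one critical point near $0$ for each small $t$. So $t$ restricts to a finite bijection from the germ of $\operatorname{Sing}(D_a)$ onto $(\mathbb C^k,0)$, which is an isomorphism since the target is normal. This restriction is $\phi$, read in affine coordinates on $\Lambda_a$. ∎

**(2.2) Theorem.** *One has $\operatorname{codeg}(X,V)\ge2$, unless $(X,L,V)=(\mathbb P^n,\mathcal O(1),H^0(\mathcal O(1)))$, in which case $\mathcal D=\emptyset$.*

*Proof.* If $\mathcal D=\emptyset$, then (0.1) shows that $N=n$ and that $\phi$ is étale. So $\phi$ is an isomorphism.

Assume now that the codegree is one. Then $\mathcal D$ has only one component of maximal dimension, and it has the form $\Gamma=\Lambda^\vee$ with $\Lambda\cong\mathbb P^k$. By (1.1), the components of $\mathcal Y$ with image $\Gamma$ are products $T\times\Gamma$, where $\phi(T)=\Lambda$ and $T\subseteq\mathcal J_{n-k}$. For $x\in T$ we have $\Gamma\subseteq|V-2x|\subseteq\mathcal D$. Hence $p_1^{-1}(T)=T\times\Gamma$.

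One of these products meets a component of $\mathcal Y$ whose image is not $\Gamma$. Otherwise the union of the varieties $T$ would be open and closed in $p_1(\mathcal Y)$. For $N>n$ this would give $S=\Lambda$, although $S$ is non-degenerate. For $N=n$ it would give $k=n-1$. Then $\mathcal D$ would be a single point and $\phi$ would be branched only along the hyperplane $\Lambda$, against (0.3).

By (0.4) we can therefore choose $T\times\Gamma$ and a component $\mathcal Y'$, with image $\Delta\neq\Gamma$, meeting in dimension $N-2$. Their intersection lies in $T\times(\Delta\cap\Gamma)$, while $\dim T=k$ and $\dim\Delta\le N-2-k$. It follows that $\Delta$ is a hypersurface of $\Gamma$ and that $T\times\Delta\subset\mathcal Y'$.

Take $a\in\Delta$ general. The only pieces through $a$ are $\Delta$ and $\Gamma$, and $\Lambda$ is a hyperplane in $\Lambda_a\cong\mathbb P^{k+1}$. Fix $x\in T$, and let $C\subseteq\operatorname{Sing}(D_a)$ be a component through $x$ of the fibre of $\mathcal Y'$ over $a$. Its dimension is at least $k+1$, so $\phi(C)=\Lambda_a$.

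If $y\in C$ and $\phi(y)\notin\Lambda$, then $(y,a)$ lies on no component with image $\Gamma$. By (2.1), $C\to\Lambda_a$ is thus étale over $\Lambda_a\setminus\Lambda$. By (0.3) it is an isomorphism. Then $d\phi(x)$ has rank at least $k+1$, contradicting $x\in\mathcal J_{n-k}$. ∎

Together with (1.3), this also gives [LM, (2.7)]: if $\mathcal D$ is irreducible, then $\mathcal J_n=\emptyset$.

## 3. Curves of low codegree

Let $n=1$ and $1\le\operatorname{codeg}(X,V)\le3$. By (1.1), $\mathcal D$ is the union of $S^\vee$ and of the hyperplanes dual to the points of $\phi(\mathcal J_1)$.

If $N=1$, the codegree is the number of branch points. There cannot be just one, by (0.3). If there are two, $\phi$ is a connected cover of $\mathbb C^*$, hence is $z\mapsto z^r$.

If $N\ge2$, the codegree is $\deg S^\vee+|\phi(\mathcal J_1)|$, where $\deg S^\vee\ge2$. When $\deg S^\vee=2$, the curve $S$ is a conic and $X\to S$ has at most one branch point, so it is an isomorphism. When $\deg S^\vee=3$, we have $\mathcal J_1=\emptyset$, so the normalization $\tilde S$ is immersed in $\mathbb P^N$. Plücker's formula then reads $3=2\deg S+2g(\tilde S)-2$, which is impossible by parity. We have proved:

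**(3.1) Theorem.** *If $n=1$ and $1\le\operatorname{codeg}(X,V)\le3$, then one of the following holds.*

(3.1.1) *$(X,L,V)=(\mathbb P^1,\mathcal O(2),H^0(\mathcal O(2)))$, and the codegree is $2$.*

(3.1.2) *$(X,L,V)=(\mathbb P^1,\mathcal O(r),\langle x_0^r,x_1^r\rangle)$ with $r\ge2$, and the codegree is $2$. Equivalently, $\phi$ projects the rational normal curve from the intersection of two osculating hyperplanes.*

(3.1.3) *$\phi$ is a cover of $\mathbb P^1$ with exactly three branch points, and the codegree is $3$.*

## 4. Surfaces: preliminary results

In Sections 4–6 we take $n=2$. By (1.1) and (0.2c), the irreducible hypersurfaces contained in $\mathcal D$ are:

- the duals of the points of $\phi(\mathcal J_2)$;
- the duals of the non-linear irreducible curves in $\phi(\mathcal J_1)$;
- $S^\vee$, if it is a hypersurface.

A general three-dimensional subspace $W\subseteq V$ still spans $L$, and $\mathcal D(X,W)=\mathcal D\cap|W|$. We refer to this replacement as *passing to a net*. It cuts the hypersurfaces of $\mathcal D$ by a general plane and reduces the other components to finite sets.

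**(4.1) Lemma.** *Let $\psi:(\mathbb C^2,0)\to(\mathbb C^2,0)$ be a finite germ with $d\psi(0)\ne0$, whose branch curve $B$ has only smooth branches. Let $F$ be a branch of the ramification curve and $\ell=\psi(F)$. Write $\psi^*\ell=eF+F'$, with $e\ge2$ and $F\not\subset F'$. Then all branches of $B$ are tangent to $\ell$. Furthermore:*

(4.1.1) *if $B=\ell$, then $F\to\ell$ is an isomorphism and $F'=0$;*

(4.1.2) *if $F\to\ell$ is an isomorphism and $m=F\cdot F'>0$, then another branch of $B$ meets $\ell$ with multiplicity greater than $m$.*

*Proof.* Choose coordinates $(u,w)$ on the target with $\ell=\{w=0\}$. Since $e\ge2$, the function $h=w\circ\psi$ has $dh(0)=0$. So $u\circ\psi$ is a coordinate on the source, and we may write $\psi(u,v)=(u,h(u,v))$. The points of $B$ over $u$ are the critical values of $h(u,\cdot)$. Along the ramification curve $dh=(\partial h/\partial u)\,du$, and $\partial h/\partial u$ vanishes at $0$. This proves the tangency.

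We use the following count. Suppose that a function of one variable has $d$ zeros and $d-1$ critical points, counted with multiplicity. If it has $r$ distinct zeros, these account for $d-r$ critical points. So it has a non-zero critical value as soon as $r\ge2$. This applies to polynomials, and to $h(u,\cdot)$ on a small disc.

If $B=\ell$, then $h(u,\cdot)$ has a single zero for each small $u$. Hence $\{h=0\}$ is a graph over the $u$-axis, which proves (4.1.1).

For (4.1.2) we can take $F=\{v=0\}$. Then $h=\sum_{j\ge e}a_j(u)v^j$ with $\operatorname{ord}a_e=m$. By finiteness some $a_j$ with $j>e$ is a unit, so the Newton polygon slope
$$\alpha=\max_{j>e}\frac{m-\operatorname{ord}a_j}{j-e}$$
is positive. We have $\operatorname{ord}a_j+j\alpha\ge m+e\alpha$ for all $j$, with equality for $j=e$ and for a finite non-empty set of $j>e$. Hence, as $u\to0^+$,
$$u^{-m-e\alpha}\,h(u,u^\alpha z)\longrightarrow P(z)$$
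locally uniformly, where the polynomial $P$ has the root $0$ and also a non-zero root. So $P$ has a critical value $c\neq0$. By Hurwitz's theorem, $h(u,\cdot)$ has a critical value asymptotic to $c\,u^{m+e\alpha}$. It lies on a branch of $B$ meeting $\ell$ with multiplicity $m+e\alpha>m$. ∎

**(4.2) Corollary.** *Let $S$ be a plane or a smooth quadric, and suppose that $X\to S$ is branched only along lines. If an irreducible ramification curve $F$ meets $\mathcal J_2$, then the line $\phi(F)$ contains at least two points of $\phi(\mathcal J_2)$.*

*Proof.* Distinct lines are never tangent, so (4.1.1) applies at each point of $F\setminus\mathcal J_2$. If $\phi(F)$ contained only one point of $\phi(\mathcal J_2)$, then $F\to\phi(F)$ would be an isomorphism by (0.3). But $d\phi$ vanishes at a point of $F$. ∎

**(4.3) Proposition.** *Suppose that $\mathcal D\ne\emptyset$ and that all irreducible hypersurfaces in $\mathcal D$ are hyperplanes. Let $c\ge0$ be their number. Then $c\ge3$, and if $c=3$ then $(X,L)=(\mathbb P^2,\mathcal O(r))$ for some $r\geq2$.*

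*Proof.* Pass to a net. Then $\phi(\mathcal J_2)$ has $c$ points, and the branch curve $B$ is a union of lines. It is non-empty, since $(X,L)\ne(\mathbb P^2,\mathcal O(1))$.

Let $F$ be an irreducible ramification curve and $\ell=\phi(F)$. If $F$ missed $\mathcal J_2$, then (4.1.1) and the connectedness of $\phi^*\ell$ would give $F\cong\ell$ and $\phi^*\ell=eF$ with $e\ge2$. This would mean $1=L\cdot F=eF^2$, which is absurd. So, by (4.2), each line of $B$ joins two points of $\phi(\mathcal J_2)$.

If $c\le2$, then $B$ is one line, against (0.3). If $c=3$, then $B$ lies in a coordinate triangle, so $\phi$ is étale over the torus $(\mathbb C^*)^2$. A connected finite étale cover of a torus is an isogeny of tori. Hence $X$ is the toric surface defined by the fan of $\mathbb P^2$ with respect to a sublattice. A smooth complete toric surface with three rays is $\mathbb P^2$. ∎

**(4.4) Lemma.** *Let $N\ge3$ and suppose that $S^\vee$ is not a hypersurface. Then either $S$ is a cone with vertex a point $v$ and $v^\vee\subset\mathcal D$, or $\mathcal D$ contains an irreducible hypersurface of degree at least $4$.*

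*Proof.* By (0.2c), $S$ is a cone with vertex $v$ or the tangent developable of a non-degenerate curve $E$. Let $H$ be a hyperplane containing a general ruling. If $\phi^*H$ were smooth, it would be reduced and irreducible. Then $H$ would cut on $S$ just that ruling, with multiplicity one, and $S$ would be a plane. Hence $H\in\mathcal D$. Taking closures, $\mathcal D$ contains $v^\vee$ or $E^\vee$, respectively.

To bound $\deg E^\vee$, cut with a general $\mathbb P^3\subseteq|V|$. We obtain the dual of a non-planar space curve. This surface is the tangent developable of the curve of osculating planes, which is again non-planar, and it is singular along that curve. If its degree were at most $3$, it would contain all chords of that curve. But these chords fill $\mathbb P^3$. ∎

## 5. Surfaces of codegree 2

Let $\operatorname{codeg}(X,V)=2$. By (4.3), $\mathcal D$ contains exactly one hypersurface, which is an irreducible quadric.

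**(5.1)** *The pair $(X,L)$ is a scroll.* To see this, pass to a net. Then $\mathcal J_2=\emptyset$, and the branch curve is the union of a smooth conic $Q$ and possibly some lines.

If there are no lines, recall that $\pi_1(\mathbb P^2\setminus Q)=\mathbb Z/2$. So $X$ is the double plane branched along $Q$, that is, $(X,L)=(\mathbb P^1\times\mathbb P^1,\mathcal O(1,1))$.

Otherwise let $F$ be an irreducible ramification curve over a line $\ell$, and write $\phi^*\ell=eF+F'$ with $e\geq2$ and $F\not\subset F'$. There is at most one point of $\ell$ at which $Q$ is tangent to $\ell$. Over all other points (4.1.1) applies. Hence $F\cong\ell$ by (0.3), and $F$ meets $F'$ in at most one point. Since $Q\cdot\ell=2$, (4.1.2) gives $F\cdot F'\in\{0,1\}$. Now
$$1=L\cdot F=eF^2+F\cdot F',\qquad e\ge2,$$
forces $F^2=0$. By (0.6a), $F$ is a fibre of a morphism $\pi:X\to C$ onto a smooth curve. Every fibre has $L$-degree one, so it is mapped isomorphically onto a line. Thus $(X,L)$ is a scroll.

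**(5.2)** We return to the original space $V$, and let $\pi:X\to C$ be a scroll structure.

If $N\ge3$, then (4.4) shows that $S^\vee$ is a hypersurface. So it is the quadric contained in $\mathcal D$. Hence $N=3$, the surface $S\cong\mathbb P^1\times\mathbb P^1$ is a smooth quadric, and the fibres of $\pi$ go to the lines of one ruling.

If $N=2$, let $f$ be a fibre of $\pi$. The member $\phi^*(\phi(f))$ contains $f$, and differs from $f$ because $L^2>0=f^2$. So it is singular. The lines $\phi(f)$ therefore describe a curve in $\mathcal D$, which must be the conic $Q^\vee$. Consequently $\phi$ factors through
$$\{(z,\ell)\in\mathbb P^2\times Q^\vee:z\in\ell\}\cong\mathbb P^1\times\mathbb P^1,$$
on which $\mathcal O_{\mathbb P^2}(1)$ pulls back to $\mathcal O(1,1)$.

In both cases $\phi$ factors through a morphism $X\to\mathbb P^1\times\mathbb P^1$ that maps the fibres of $\pi$ isomorphically onto fibres of the first projection. So $X$ is the pull-back of this trivial bundle by a finite morphism $C\to\mathbb P^1$. We conclude:

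**(5.3) Theorem.** *If $n=2$ and $\operatorname{codeg}(X,V)=2$, then $X=C\times\mathbb P^1$ for a smooth curve $C$, and there is a finite morphism $p:C\to\mathbb P^1$ such that*
$$L=(p\times\mathrm{id})^*\mathcal O(1,1),\qquad V\subseteq(p\times\mathrm{id})^*H^0(\mathcal O(1,1)).$$
*In particular, $|V|$ cuts on each curve $C\times\{z\}$ the pencil defining $p$.*

## 6. Surfaces of codegree 3

Let $\operatorname{codeg}(X,V)=3$. By (4.3), $\mathcal D$ has codimension one, and if all its hypersurfaces are hyperplanes we are in case (6.4.1) below. Assume therefore that one of them is non-linear. If $N=2$, it is the dual of a branch curve, which is case (6.4.4). For $N\ge3$ there are three possibilities.

**(6.1)** *$S^\vee$ is not a hypersurface.* By (4.4), $S$ is a cone with vertex $v$, and $v^\vee\subset\mathcal D$. The non-linear hypersurface in $\mathcal D$ is then a quadric, dual to a smooth conic $Q\subseteq\phi(\mathcal J_1)$. Thus $S$ is the cone over $Q$, and $N=3$. Every other curve in $\phi(\mathcal J_1)$ is a line. By purity of the branch locus over the smooth surface $S\setminus\{v\}$, only $v$ can be an isolated point of $\phi(\mathcal J_1)$. This is case (6.4.3).

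**(6.2)** *$S^\vee$ is a quadric hypersurface.* Then $S$ is a smooth quadric in $\mathbb P^3$, and the other hypersurface in $\mathcal D$ is a plane. So $X\to S$ is branched only along lines, and $\phi(\mathcal J_2)$ is a single point. A point of $\mathcal J_2$ lies on a ramification curve, which contradicts (4.2). This case does not occur.

**(6.3)** *$S^\vee$ is a cubic hypersurface.* Let $\delta$ be the degree of $X\to S$. A general pencil in $|V|$ has three singular members, each corresponding to a general point $a$ of $S^\vee$. By (1.3), the singular points of $D_a$ lie over the point $\Lambda_a$. By (0.2b), $\phi$ is étale over $\Lambda_a$ and $D_a$ has exactly $\delta$ nodes.

Blow up the $L^2=\delta\deg S$ base points of the pencil and compute Euler characteristics. We get $e(X)+L^2=2(2-2g)+3\delta$, that is,
$$e(X)+4(g-1)=\delta\,(3-\deg S).$$
The right-hand side is at most $0$, since $S$ is neither a plane nor a quadric. By (0.6c), either $(X,L)=(\mathbb P^2,\mathcal O(2))$, or $(X,L)$ is a scroll $\pi:X\to C$ and $\deg S=3$.

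In the latter case $S$ is covered by lines, and it is not a cone because $S^\vee$ is a hypersurface. By (0.6b) its normalization is $\mathbb F_1=\mathbb P(\mathcal O\oplus\mathcal O(-1))$, polarized by the negative section plus two fibres. The morphism $\phi$ lifts to $X\to\mathbb F_1$. The fibres of $\pi$ are mapped isomorphically onto a moving family of lines, hence onto fibres of $\mathbb F_1$. So $X$ is the pull-back of $\mathbb F_1$ by a finite morphism $C\to\mathbb P^1$. This is case (6.4.2), and the classification is complete.

**(6.4) Theorem.** *If $n=2$ and $\operatorname{codeg}(X,V)=3$, then one of the following holds.*

(6.4.1) *$(X,L)=(\mathbb P^2,\mathcal O(r))$ with $r\ge2$.*

(6.4.2) *$N=3$ or $4$, and $\phi(X)$ is a cubic ruled surface. Moreover $X=\mathbb P(\mathcal O_C\oplus p^*\mathcal O(-1))$ for a finite morphism $p:C\to\mathbb P^1$ from a smooth curve, and $L=C_0+\pi^*p^*\mathcal O(2)$, where $\pi$ is the bundle projection and $C_0$ the negative section.*

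(6.4.3) *$N=3$, $\phi(X)$ is a quadric cone, and $\phi(\mathcal J_1)$ is the union of a smooth conic, the vertex, and a finite, possibly empty, set of lines.*

(6.4.4) *$\phi(X)=\mathbb P^2$, and $\phi(F)^\vee$ is a component of $\mathcal D$ of maximal dimension for some irreducible curve $F\subseteq\mathcal J_1$.*

The vertex is not listed in [LM, (7.5.3)]. It has to be added when there are no lines, as happens in Example (7.6.b) of that paper.

## 7. Final remarks

**(7.1)** Let $\Delta$ be an irreducible component of $\mathcal D$ of codimension $k+1$, and let $a\in\Delta$ be general. Then $\Delta$ is the only piece through $a$, so (2.1) applies at every singular point of $D_a$. Hence $\operatorname{Sing}(D_a)\to\Lambda_a$ is a finite étale cover of $\mathbb P^k$. Therefore *$\operatorname{Sing}(D_a)$ is a disjoint union of copies of $\mathbb P^k$, on each of which $L$ restricts to $\mathcal O(1)$.*

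For the reduced structure, this is the statement of [LPS1, Conjecture 2.11] as it is reported in [LM, (8.3)]. The main component was treated in [LPS2] for generically one-to-one $\phi$. We make no claim about the scheme structure.

**(7.2)** Examples realizing each case of (3.1), (5.3) and (6.4) are given in [LM]. That paper also expresses $c_n(J_1(L))$ through Milnor numbers and derives bounds on the codegree. Those formulas are not needed above and are not reproved here.
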